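\documentclass{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{terminology}{Terminology}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\morse}{morse}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sign}{sign}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[Short proofs for geodesic strings]{Short proofs of the product
formula and the multiplicity theorem for geodesic strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savelyev proved a product formula for the Fuller index count of
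geodesic strings, and deduced from it constraints on multiplicities of
closed geodesics on tori and on metrics on flat bundles. We give short
proofs of these results. The product formula follows from one explicit
homotopy, which adds friction and a potential to the geodesic equation
of the base. The two applications follow from one lemma on Birkhoff's
midpoint map, with no index theory, Morse theory or KAM theory. In
particular, for \emph{every} Finsler metric on $T^n$, $n>1$, and every
$k\geq1$, no nontrivial free homotopy class contains exactly one
geodesic string of multiplicity divisible by $k$.
\end{abstract}
\maketitle

\section{Introduction}
The closed constant speed geodesics $\mathbb R/\mathbb Z\to X$ of a
Finsler metric $g$ come in circles, under rotation of the parameter.
Following Savelyev \cite{Sav} we call such a circle a
\textbf{\emph{geodesic string}}. The multiplicity $\mult(o)$ of a
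string $o$ is the number of times it covers a primitive closed
geodesic. When the strings in a nontrivial free homotopy class $\beta$
are nondegenerate and finite in number, \cite{Sav} counts them by
\begin{equation}\label{eq_F}
F(g,\beta)=\sum_o\frac{(-1)^{\morse(o)}}{\mult(o)},
\end{equation}
with $\morse$ the Morse index. More generally, a complete metric $g$ is
\textbf{\emph{$\beta$-taut}} if the space $\cO(g,\beta)$ of its class
$\beta$ strings is compact. Then $F(g,\beta)$ is defined as the Fuller
index \cite{Fuller} of this set of closed orbits of the geodesic flow.

The central result of \cite{Sav} computes $F$ for a
\textbf{\emph{parallel fibration}}. By this we mean a fiber bundle
$Z\hookrightarrow(X,g)\xrightarrow{p}(Y,g_Y)$ with connected fiber and
base, such that $g$ is a complete Riemannian metric, $p$ is a
Riemannian submersion, and $\ker dp$ is parallel. Holonomy gives an
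isometric action of $\pi_1(Y)$ on the fiber $(Z,g_Z)$.

\begin{theorem}[Product formula, proof in Section \ref{sec_product}]
\label{thm_product}
Let $Z\hookrightarrow(X,g)\xrightarrow{p}(Y,g_Y)$ be a parallel
fibration, $\beta_Z$ a nontrivial free homotopy class in $Z$, and
$\beta$ its image in $X$. Suppose that:
\begin{enumerate}
\item $Y$ is closed, and its contractible closed geodesics are constant.
\item The holonomy orbit $S=\pi_1(Y)\cdot\beta_Z$ is finite.
\item $g_Z$ is $\beta_Z$-taut.
\end{enumerate}
Then $g$ is $\beta$-taut, and
\[
F(g,\beta)=\card(S)\cdot\chi(Y)\cdot F(g_Z,\beta_Z).
\]
\end{theorem}

This contains \cite[Theorem 7.1]{Sav}, whose hypotheses imply ours. The
formula there carries a factor $(-1)^{\dim Y}$, which makes no
difference because $\chi(Y)=0$ in odd dimensions. The geodesics of the
fiber may be degenerate, and need not be isolated.

The original proof perturbs the geodesic field on the unit cotangent
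bundle by a small gradient for the Sasaki metric. It locates the
perturbed orbits using two identities for an auxiliary verticality
function, together with isolation and continuation lemmas. It then
studies return maps in a local model, and compares the fibers by taut
deformations. We keep two of its ideas: to localize at the critical
points of a Morse function on $Y$, and to exclude other orbits by a
Lyapunov function. (For earlier index computations on families of
closed orbits see \cite{Fuller,SavFuller}.) The simplification comes
from working with the vectors whose \emph{vertical part} has unit
length. There the geodesic field is locally a product, of the unit
speed geodesic field of $Z$ with the geodesic field on all of $TY$. We
leave the first factor alone, and deform the second to Polyak's heavy
ball with friction \cite{Polyak,Cabot}. A one line energy identity then
finds every class $\beta$ orbit of the whole homotopy, and no parameter
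has to be small.

The principal application of the product formula in \cite{Sav} concerns
multiplicities on tori. We prove it directly, and for all metrics.
Identify the free homotopy classes of $T^n=\mathbb R^n/\mathbb Z^n$
with vectors $\beta\in\mathbb Z^n$, and let $\|\beta\|_g$ be the
maximum over $T^n$ of the $g$-norm of the constant vector field
$\beta$.

\begin{theorem}[Proof in Section \ref{sec_torus}]\label{thm_torus}
Let $g$ be any Finsler metric on $T^n$, $n>1$, let $\beta\neq0$, and
let $k$ be a positive integer. If some class $\beta$ geodesic string
has multiplicity divisible by $k$, then at least two do. Moreover, two
such strings can be found with length at most $\|\beta\|_g$.
\end{theorem}

In \cite[Theorem 1.3]{Sav} the first assertion is proved for $k$ prime,
assuming that the class $\beta$ geodesics are nondegenerate and that
$g$ is joined to the flat metric by a $\beta$-taut homotopy. KAM theory
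is then used to supply this homotopy for nearly flat metrics on $T^2$,
giving the statement on generic nearly flat metrics in
\cite[Corollary 1.5]{Sav}. Theorem \ref{thm_torus} contains both
results. We do not reprove the tautness of nearly flat metrics, as it
is no longer needed for this purpose.

The point is that the strings in question are exactly the $k$-fold
covers of the strings of class $\beta/k$. So it is enough to find two
strings in every nontrivial class. That fact belongs to classical
Lusternik--Schnirelmann theory \cite{LS}, and we claim no novelty for
it; for related minimax arguments in a fixed class see
\cite{BTZ,BH,Maz}. We include a complete elementary proof, which
applies the idea of LaSalle's invariance principle \cite{LaSalle} to
Birkhoff's midpoint map \cite{Birkhoff}.

\subsection{Flat bundles and negative curvature}
The same argument gives the extension of Preissmann's theorem to
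fibrations in \cite[Theorem 2.23]{Sav}. End incompressibility is
recalled in Definition \ref{def_inc}; it is automatic for nontrivial
classes on a closed manifold.

\begin{theorem}[Proof in Section \ref{sec_fibration}]
\label{thm_fibration}
Let $p$, $\beta_Z$ and $\beta$ be as in Theorem \ref{thm_product},
assuming only conditions (1) and (2). Suppose that $\dim Y>0$ and that
$\beta$ is end incompressible. Then:
\begin{itemize}
\item Every forward complete Finsler metric on $X$ has at least two
class $\beta$ geodesic strings.
\item No complete Riemannian metric on $X$ has negative sectional
curvature.
\end{itemize}
\end{theorem}

The version in \cite{Sav} assumes $\chi(Y)\neq\pm1$, and excludes a
unique string only if it is nondegenerate. It is left open there
whether $\chi(Y)\neq-1$ is needed, and we see that it is not.

\subsection*{Organization of the paper}
Section \ref{sec_setup} fixes conventions. The product formula is
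proved in Section \ref{sec_product}, from the standard properties of
the Fuller index listed in Appendix \ref{app_Fuller}. Sections
\ref{sec_torus} and \ref{sec_fibration} prove the other two theorems,
and are independent of Section \ref{sec_product} and of the appendix.
No result of \cite{Sav} is used.

\section{Setup}\label{sec_setup}
\begin{terminology}
Finsler metrics are smooth and strongly convex, but need not be
reversible. Complete means forward complete. Spaces of closed geodesics
carry the $C^1$ topology, which on them agrees with the $C^0$ topology.
For a Riemannian manifold $X$ we write $C_X$ for the unit tangent
bundle, identified with the unit cotangent bundle, and $R_X$ for the
geodesic vector field on $C_X$. Taking unit velocities identifies
$\cO(g,\beta)$ with an open set of closed orbit strings of $R_X$. In
the notation of the appendix, $F(g,\beta)=i(\cO(g,\beta),R_X)$.
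\end{terminology}

\begin{definition}[\cite{Sav}]\label{def_inc}
A nontrivial free homotopy class in $X$ is \textbf{\emph{end
incompressible}} if some compact subset of $X$ meets every loop in the
class.
\end{definition}

Let $p$ be a parallel fibration, $H=\pi_1(Y)$, and $\widetilde Y$ the
universal cover of $Y$. By the local de Rham theorem
\cite[Chapter IV]{KN}, $g$ is locally the product of its vertical and
horizontal parts. By completeness, paths in $Y$ have horizontal lifts.
So horizontal transport is an isometry between fibers, and depends only
on the homotopy class of the path. This gives the usual description of
$X$ as a flat bundle:
\begin{equation}\label{eq_flat}
X=(Z\times\widetilde Y)/H,
\end{equation}
with the product metric, where $H$ acts by isometries on $Z$ and by
deck transformations on $\widetilde Y$.

By homotopy lifting, two loops in $Z\times\widetilde Y$ have freely
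homotopic images in $X$ if and only if one is freely homotopic to an
$H$-translate of the other. As $\widetilde Y$ is simply connected, it
follows that $\beta$ is nontrivial, and that for a loop $c$ in $Z$ and
a point $\tilde y\in\widetilde Y$,
\begin{equation}\label{eq_classes}
(c,\tilde y)\text{ has class $\beta$ in }X
\quad\Longleftrightarrow\quad [c]\in S.
\end{equation}

\section{Product formula}\label{sec_product}
\begin{lemma}\label{lem_sign}
Let $V$ be a nowhere zero vector field, and let $N\subset\cO(V)$ be
compact and open. Let $W$ be a vector field on a manifold $U$ whose
only periodic solution, constant or not, is a hyperbolic zero $b$. If
the unstable space at $b$ has dimension $u$, then
\[
i(N\times\{b\},V\times W)=(-1)^u\,i(N,V).
\]
\end{lemma}
\begin{proof}
For any nowhere zero $V'$, the closed orbits of $V'\times W$ are the
pairs $(o,b)$ with $o$ a closed orbit of $V'$, and $(o,b)$ has the
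period and multiplicity of $o$. So by (F2) and (F3) of the appendix we
may assume that $N$ consists of finitely many nondegenerate strings.

Let $o\in N$ have period $T$, and return map $\Phi$ on a transversal
$\Sigma$. Since $W(b)=0$, the linearized return map of $(o,b)$ on
$\Sigma\times U$ is $d\Phi\oplus e^{T\,dW_b}$. Now
$\det(1-e^{T\,dW_b})=\prod_\lambda(1-e^{T\lambda})$, over the
eigenvalues of $dW_b$. Each conjugate pair of nonreal eigenvalues gives
a positive factor, so the product has sign $(-1)^u$. Apply (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_product}]
Fix a Morse function $f$ on $Y$. For $t\in[0,1]$, let $W_t$ be the
vector field on $TY$ given by the equation
\begin{equation}\label{eq_ball}
\nabla_\tau\dot y=-t\,\bigl(\dot y+\grad f(y)\bigr)
\end{equation}
for curves $y(\tau)$. Along a solution,
\[
\frac{d}{d\tau}\Bigl(\tfrac12|\dot y|^2+t\,f(y)\Bigr)=-t\,|\dot y|^2.
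\]
So for $t>0$ every periodic solution is constant. For $t=0$ every
contractible periodic solution is constant, by condition (1). The
constant solutions are the points $y$ with $t\,df_y=0$.

By \eqref{eq_flat}, the vectors in $TX$ with vertical part of unit
length form the manifold
\[
M=(C_Z\times T\widetilde Y)/H.
\]
The product of $R_Z$ with the lift of $W_t$ is $H$-invariant, and so
defines a nowhere zero vector field $V_t$ on $M$. Let
$\cN\subset\cO(\{V_t\})$ be the open set of pairs $(o,t)$ for which $o$
projects to a class $\beta$ loop in $X$. Write $N_t$ for its slice at
$t$.

\emph{Compactness.} If $(o,t)\in\cN$, then $o$ projects in $Y$ to a
contractible periodic solution of \eqref{eq_ball}, hence to a point.
Let $B\subset Y$ be a closed ball, and choose a lift of $B$ to
$\widetilde Y$. By \eqref{eq_classes}, the part of $\cN$ over $B$ is
\begin{equation}\label{eq_N}
N_Z\times\{(y,t)\in B\times[0,1]\mid t\,df_y=0\},
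\qquad\text{where }N_Z=\bigsqcup_{\alpha\in S}\cO(g_Z,\alpha).
\end{equation}
The finitely many pieces of $N_Z$ are the images of $\cO(g_Z,\beta_Z)$
under isometries of $Z$. So $N_Z$ is compact, and
\[
i(N_Z,R_Z)=\card(S)\cdot F(g_Z,\beta_Z).
\]
Finitely many balls cover $Y$, so $\cN$ is compact. By (F2),
$i(N_0,V_0)=i(N_1,V_1)$.

\emph{The end $t=0$.} The field $V_0$ is the restriction to $M$ of the
geodesic field of $g$ on $TX$. By condition (1), every class $\beta$
closed geodesic lies in a fiber, so its unit velocity lies in $M$. Thus
$N_0=\cO(g,\beta)$, and $g$ is $\beta$-taut. The map
$\xi\mapsto\xi/|\xi|$ is a diffeomorphism from $M$ onto an open subset
of $C_X$. It fixes the orbits in $N_0$, and takes $|\xi|^{-1}V_0$ to
$R_X$. Rescaling a vector field does not change the index, so
$i(N_0,V_0)=F(g,\beta)$.

\emph{The end $t=1$.} By \eqref{eq_N}, $N_1$ consists of one copy of
$N_Z$ for each critical point $y$ of $f$, and near this copy
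$V_1=R_Z\times W_1$. The eigenvalues of the linearization of $W_1$ at
$(y,0)$ are the roots of
\[
\lambda^2+\lambda+\mu=0,
\]
as $\mu$ runs over the eigenvalues of the Hessian of $f$ at $y$. If
$\mu>0$, both roots have negative real part. If $\mu<0$, one root is
positive and one is negative. So $(y,0)$ is a hyperbolic zero with
unstable dimension $\morse(y)$. Apply Lemma \ref{lem_sign}, with $U$
the tangent bundle of a small open ball about $y$, and sum over the
critical points:
\[
i(N_1,V_1)=\sum_y(-1)^{\morse(y)}\,i(N_Z,R_Z)
=\chi(Y)\cdot\card(S)\cdot F(g_Z,\beta_Z).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm_torus}}\label{sec_torus}
We set up the midpoint map on a general complete Finsler manifold $X$,
so that it also serves in the next section. Fix an end incompressible
class $\alpha$ and a number $L$. Call a loop $\mathbb R/\mathbb Z\to X$
\emph{admissible} if it is piecewise smooth, has class $\alpha$, and
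has speed at most $L$. Assume that admissible loops exist.

Each admissible loop meets a fixed compact set, so by the Hopf--Rinow
theorem they all lie in one compact set $K$. For the torus, take $K=X$.
Choose an integer $m\geq2$ with $L/m$ less than the injectivity radius
at all points of $K$. Then a geodesic of length at most $L/m$ starting
in $K$ is the unique shortest path from its initial point to its final
point, and depends continuously on these points. For these facts, and
for the fact that shortest paths of constant speed are smooth
geodesics, see \cite[Chapters 5 and 6]{BCS}.

For an admissible $\gamma$, let $I\gamma$ be the inscribed polygon:
each arc $\gamma|_{[i/m,(i+1)/m]}$ is replaced by the shortest geodesic
with the same ends, at constant speed. Replacing longer and longer
initial parts of the arcs gives a homotopy from $\gamma$ to $I\gamma$,
so $I\gamma$ is admissible. Let $P$ be the set of all these polygons,
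with the $C^0$ topology. It is compact, since the vertices identify it
with a closed subset of $K^m$. Define continuous maps
\[
D:P\to P,\quad D\gamma=I\bigl(\gamma(\,\cdot+\tfrac1{2m})\bigr),
\qquad\qquad e:P\to X,\quad e(\gamma)=\gamma(0).
\]
Thus $D$ joins the midpoints of consecutive sides. Sliding along the
first side gives a homotopy from $e$ to $e\circ D$, and so
\begin{equation}\label{eq_homotopic}
e\circ D^j\simeq e\qquad\text{for all }j\geq0.
\end{equation}
The compact sets $D^j(P)$ decrease, so $A=\bigcap_jD^j(P)$ is compact
and nonempty.

\begin{lemma}\label{lem_midpoint}
If no two closed geodesics in $P$ have different lengths, then every
element of $A$ is a closed geodesic.
\end{lemma}
\begin{proof}
For $\gamma\in P$ with side lengths $\ell_i$, $i\in\mathbb Z/m$, set
$E(\gamma)=m\sum\ell_i^2$. On a closed geodesic, $E$ is the square of
the length. The $i$-th side of $D\gamma$ has length at most
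$(\ell_i+\ell_{i+1})/2$, so
\[
E(D\gamma)\leq m\sum_i\Bigl(\frac{\ell_i+\ell_{i+1}}2\Bigr)^2
=E(\gamma)-\frac m4\sum_i(\ell_i-\ell_{i+1})^2\leq E(\gamma).
\]
If $E(D\gamma)=E(\gamma)$, then $\gamma$ has constant speed, and is a
shortest path from each midpoint to the next. In that case it has no
corners, and is a closed geodesic.

Clearly $D(A)\subset A$. In fact $D(A)=A$: for $\gamma\in A$, the
compact sets $D^{-1}(\gamma)\cap D^j(P)$ are nonempty and decreasing,
so they have a common point. Choose $\gamma_-,\gamma_+\in A$ with
\[
E(\gamma_-)=\min_AE,\qquad E(D\gamma_+)=\max_AE.
\]
Then $E(D\gamma_\pm)=E(\gamma_\pm)$, so both $\gamma_\pm$ are closed
geodesics. Their lengths agree, so $E$ is constant on $A$. Hence
$E(D\gamma)=E(\gamma)$ for every $\gamma\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_torus}]
The given string is a $k$-fold cover, so $\beta=k\alpha$ for some
nonzero $\alpha\in\mathbb Z^n$. Distinct class $\alpha$ strings have
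distinct $k$-fold covers, and these have class $\beta$ and multiplicity
divisible by $k$. So it suffices to find two class $\alpha$ strings of
length at most $L=\|\alpha\|_g$. Suppose there is at most one.

For $q\in T^n$, the straight loop $\gamma_q(\tau)=q+\tau\alpha$ is
admissible. By \eqref{eq_homotopic}, the map
\[
T^n\to T^n,\qquad q\mapsto e(D^jI\gamma_q)
\]
is homotopic to the identity, hence onto. So for each $q$ the
decreasing compact sets $e^{-1}(q)\cap D^j(P)$ are nonempty, which
gives $e(A)=T^n$. But by Lemma \ref{lem_midpoint}, $e(A)$ lies on a
single closed geodesic. As $n>1$, this is a contradiction.
\end{proof}

\begin{remark}
Fix a metric $g_1$ on $T^n$, and let $g$ vary among the metrics whose
norms are within a factor $2$ of those of $g_1$. Then the two strings
of Theorem \ref{thm_torus} have flat length bounded in terms of $g_1$
and $\beta$ alone. So the form of the theorem with a length cutoff,
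\cite[Theorem 10.1]{Sav}, follows as well.
\end{remark}

\section{Proof of Theorem \ref{thm_fibration}}\label{sec_fibration}
A complete metric of negative curvature has at most one string in each
nontrivial class \cite[Chapter 12]{doCarmo}. So only the first
assertion needs proof.

A closed Riemannian manifold with $\pi_j\neq0$ for some $j\geq2$ has a
nonconstant contractible closed geodesic \cite{LF}. Hence $Y$ is
aspherical. Since $Y$ is closed and $\dim Y>0$, the group $H=\pi_1(Y)$
is nontrivial, and it is torsion free by
\cite[Proposition 2.45]{Hatcher}. In particular $H$ is infinite. As $S$
is finite, some $\sigma\neq1$ in $H$ fixes $\beta_Z$.

Take a smooth homotopy $c_s$ in $Z$ from a class $\beta_Z$ loop $c_0$
to $\sigma c_0$, and a path $\tilde y_s$ in $\widetilde Y$ from a point
$\tilde y_0$ to $\sigma\tilde y_0$. By \eqref{eq_flat}, the loops
$(c_s,\tilde y_s)$ project to class $\beta$ loops $\gamma_s$ in $X$,
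with $\gamma_1=\gamma_0$. The loop $s\mapsto p(\gamma_s(0))$ represents
$\sigma$.

Suppose that a complete Finsler metric on $X$ has at most one class
$\beta$ string. Form $P$, $D$ and $A$ for this metric, with
$\alpha=\beta$ and with $L$ so large that all the $\gamma_s$ are
admissible. The map $\phi=p\circ e:P\to Y$ takes the loop
$s\mapsto I\gamma_s$ to a noncontractible loop, so $\phi$ does not lift
to $\widetilde Y$.

By Lemma \ref{lem_midpoint}, $A$ lies in the circle $\Gamma\subset P$
of rotations of one closed geodesic $o$. The loop $\phi|_\Gamma$,
traversed $\mult(o)$ times, is the contractible loop $p\circ o$. Since
$H$ is torsion free, $\phi|_\Gamma$ is itself contractible, and lifts
to $\widetilde Y$. By compactness of $\Gamma$ and uniform continuity,
the lift extends to a neighborhood of $\Gamma$ in $P$. This
neighborhood contains $D^j(P)$ for large $j$. So $\phi\circ D^j$ lifts,
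and by \eqref{eq_homotopic} so does $\phi$, a contradiction. \qed

\appendix
\section{Fuller index}\label{app_Fuller}
We state the facts used in Section \ref{sec_product}. They are the ones
on which the definition of $F$ already rests, and are due to Fuller
\cite{Fuller}. See Chow and Mallet-Paret \cite{CMP} for the
construction by generic approximation, and also Crabb \cite{Crabb}.

Let $V$ be a smooth nowhere zero vector field on a manifold, which need
not be compact, and let $\varphi$ be its local flow. The space $\cO(V)$
of closed orbit strings is
\[
\{(x,T)\mid T>0,\ \varphi_T(x)=x\},
\]
modulo the action of the flow on $x$. The multiplicity of $o=[x,T]$ is
the ratio of $T$ to the least period of $x$. Let $\Phi_o$ be the return
map, with return time near $T$, on a transversal through $x$. The
string is nondegenerate if $1$ is not an eigenvalue of $d\Phi_o$ at
$x$. For a smooth family $\{V_t\}_{t\in[0,1]}$ of such fields, the
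space $\cO(\{V_t\})$ of pairs $(o,t)$ with $o\in\cO(V_t)$ is defined in
the same way, from triples $(x,T,t)$.

Every compact open $N\subset\cO(V)$ has an index $i(N,V)\in\mathbb Q$.
The index depends only on $V$ near the orbits in $N$, is preserved by
diffeomorphisms, and is additive over finite disjoint unions.
Furthermore:
\begin{itemize}
\item[(F1)] If $N$ consists of finitely many nondegenerate strings,
then
\[
i(N,V)=\sum_{o\in N}\frac{\sign\det(1-d\Phi_o)}{\mult(o)}.
\]
\item[(F2)] If $\cN\subset\cO(\{V_t\})$ is compact and open, with
slices $N_t$, then $i(N_0,V_0)=i(N_1,V_1)$.
\item[(F3)] Every pair $(N,V)$ is the end $(N_0,V_0)$ of a family as in
(F2), for which $N_1$ consists of finitely many nondegenerate strings.
\end{itemize}
The family in (F3) is a small generic perturbation, by which the index
of a general $N$ is defined. Finally, multiplying $V$ by a smooth
positive function $h$ only reparametrizes its orbits. It preserves the
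index, by (F2) for $V_t=(1-t+th)V$ and $\cN\cong N\times[0,1]$.

\end{document}
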